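\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bW}{\mathbf W}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vu}{\mathbf u}
\newcommand{\Ptd}{\tilde P}

\begin{document}
\title{Optimal Proactive Eavesdropping with Spoofing Relay: A Short Proof via Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A legitimate monitor can improve its surveillance of a rate-adaptive wireless link by relaying part of the signal that it overhears. Zeng and Zhang found the power splitting ratios and the relay precoder that maximize the eavesdropping rate of such a monitor with multiple antennas. Their proof first solves two non-convex matrix problems, which give the largest and smallest signal-to-noise ratio (SNR) at the destination for each power split. This paper gives a shorter proof. Two scalar inequalities allow any design to be compared directly with one that uses a matched rank-one precoder and diverts no more power from the decoder. The three optimal strategies then follow from one algebraic identity and the intermediate value theorem. The argument uses no matrix decomposition and no differentiation, does not need the minimum SNR, and holds for any number of receiving antennas. The other theorems of Zeng and Zhang are recovered as short by-products.
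\end{abstract}

\section{Introduction}
Wireless links are easy to set up and therefore easy to misuse, and authorized agencies sometimes need to monitor them. A monitor that only listens can decode a suspicious transmission only if its channel is at least as good as that of the intended receiver. When the source adapts its rate to the channel, the monitor can do better by transmitting. Xu, Duan, and Zhang \cite{XDZ1,XDZ2} proposed to jam the destination until the rate becomes decodable. Zeng and Zhang \cite{ZZconf,ZZ} introduced the more general \emph{spoofing relay}, which forwards part of the received signal and can thereby either raise or lower the rate.

The main result of \cite{ZZ} is the optimal design of a multi-antenna spoofing relay. As the eavesdropping channel weakens, the best strategy passes from constructive relaying to jamming, and then to jamming combined with destructive relaying. The proof fixes the power split and determines the whole range of the signal-to-noise ratio (SNR) at the destination. The upper end is found by a rank-one replacement argument and differentiation. The lower end is found by a unitary block decomposition of the precoder, followed by a two-variable problem whose solution has three branches. Uniform splitting is then shown to be optimal, and the solution is read from the intersections of the resulting curves. The single-antenna treatment in \cite{ZZconf} follows the same plan. We know of no other proof.

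In this paper, we avoid most of these steps by letting the power split change when two designs are compared. For a fixed split, the smallest SNR may require a separate jamming component in the precoder, and this is what makes the lower end difficult. However, the same effect at the destination can be produced without that component by sending \emph{less} signal to the relay, which also helps the decoder. Our contributions are the following.

\begin{itemize}
\item First, we prove a comparison lemma (Lemma~\ref{lem}) from the Cauchy--Schwarz and triangle inequalities. It takes the place of both matrix problems.
\item Next, we deduce the main result of \cite{ZZ} (Theorem~\ref{thm:main}). The entire proof consists of Section~\ref{sec:matched} and Appendices~\ref{app:lem} and~\ref{app:main}, and it invokes no result of \cite{ZZ} or \cite{ZZconf}. It also shows that one precoder structure, with a single real gain, is optimal in all three regimes.
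\item Finally, we recover the remaining statements of \cite{ZZ}: the high-power formula, now with its exact range of validity, the quartic equation, the two optimal ways of splitting power, and the extreme SNRs for a fixed split. None of them is used to prove Theorem~\ref{thm:main}.
\end{itemize}

The model and the three-regime solution are due to Zeng and Zhang, as is the observation that the splitting ratios matter only through one weighted sum. Other ingredients also have precedents. Matched rank-one precoders appear in \cite[Theorem~1]{ZZ}, and earlier in SNR maximization for half-duplex relays \cite{KYA}. Describing an interferer by a signal-correlated part and a noise part is standard in correlated jamming \cite{Medard,SU}. Uniform and on-off splitting were studied for wireless information and power transfer in \cite{ZH,LZC}. Later work on surveillance considers different models, such as multi-antenna jamming monitors \cite{ZJQZ} and spoofing relays that serve a distant monitor \cite{Moon}. What we add is the comparison across different splits and the proof built on it.

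Section~\ref{sec:model} recalls the problem, and Section~\ref{sec:solution} solves it. Section~\ref{sec:numerical} gives exact examples, and Section~\ref{sec:conclusion} closes the paper.

\emph{Notations:} We write $(\cdot)^H$ for the conjugate transpose, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean and Frobenius norms, and $\angle h$ for the phase of $h$, with $j^2=-1$. Square roots of vectors are taken entrywise, and $\mathbf 1$ is the vector of ones.

\section{System Model and Problem Formulation}\label{sec:model}
\subsection{Proactive Eavesdropping via Spoofing Relay}
We use the model of \cite{ZZ}. A single-antenna source {\bf S} sends a unit-variance Gaussian symbol $d_S$ with power $P_S$ to a single-antenna destination {\bf D}. A full-duplex monitor {\bf E} has $M\ge1$ receiving and $N\ge1$ transmitting antennas. It knows the link channels $h_{SD}\in\mathbb C$, $\vh_{SE}\in\mathbb C^{M}$, $\vh_{ED}\in\mathbb C^{N}$, and its own loop channel $\mathbf H_{EE}\in\mathbb C^{M\times N}$.

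Antenna $m$ passes a fraction $\rho_m$ of its received power to an amplify-and-forward relay and the remainder to a decoder. With a precoder $\bW\in\mathbb C^{N\times M}$, the relay transmits
\begin{align*}
\bW\big(\sqrt{P_S}\,\diag(\sqrt{\brho})\vh_{SE}d_S+\mathbf n\big),
\end{align*}
where $\mathbf n$ is white Gaussian noise of variance $\sigma^2$ per entry. The noises at {\bf D} and at the decoder have the same variance. Self-interference is removed by requiring $\mathbf H_{EE}\bW=\mathbf 0$. With $\Ptd_S=P_S/\sigma^2$, the SNRs at {\bf D} and {\bf E} are
\begin{align*}
\gamma_D&=\frac{\Ptd_S\,|h_{SD}+\vh_{ED}^H\bW\diag(\sqrt{\brho})\vh_{SE}|^2}{1+\|\vh_{ED}^H\bW\|^2},\\
\gamma_E&=\Ptd_S\sum_{m=1}^M(1-\rho_m)|h_{SE,m}|^2.
\end{align*}

\subsection{Problem Formulation}
The source uses the rate $\log_2(1+\gamma_D)$, which {\bf E} can decode when $\gamma_D\le\gamma_E$. If $\Ptd_E$ is the power budget of {\bf E} divided by $\sigma^2$, the design problem is
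\begin{align*}
\mathrm{(P1)}:\ \max_{\brho,\bW}\ \ &\log_2(1+\gamma_D)\\
\text{s.t.}\ \ &\gamma_D\le\gamma_E,\\
&\brho\in[0,1]^M,\quad \mathbf H_{EE}\bW=\mathbf 0,\\
&\Ptd_S\|\bW\diag(\sqrt{\brho})\vh_{SE}\|^2+\|\bW\|_F^2\le\Ptd_E.
\end{align*}
A design $(\brho,\bW)$ is \emph{admissible} if it satisfies the last two lines, and \emph{feasible} if also $\gamma_D\le\gamma_E$. For fixed $\brho$, the admissible precoders form a nonempty compact set. The extreme values of $\gamma_D$ on this set are denoted by $\gamma_D^{\max}(\brho)$ and $\gamma_D^{\min}(\brho)$.

\section{Optimal Solution}\label{sec:solution}
\subsection{Achievable SNR at {\bf D} with Matched Precoders}\label{sec:matched}
Let $\vg$ be the orthogonal projection of $\vh_{ED}$ onto the null space of $\mathbf H_{EE}$, and put
\begin{align*}
A=\Ptd_S|h_{SD}|^2,\quad B=\Ptd_S\|\vh_{SE}\|^2,\quad G=\Ptd_E\|\vg\|^2.
\end{align*}
As is implicit in \cite{ZZ}, these three numbers are taken to be positive. Further put $a=\sqrt A$ and
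\begin{align*}
\vf=\sqrt{\Ptd_S}\,e^{-j\angle h_{SD}}\diag(\sqrt{\brho})\vh_{SE},\qquad x=\|\vf\|^2.
\end{align*}
We call $x$ the \emph{load} of $\brho$. It is the SNR diverted from the decoder, and it takes every value in $[0,B]$. The columns of an admissible $\bW$ lie in the null space of $\mathbf H_{EE}$, so $\vh_{ED}^H\bW=\vg^H\bW$. Hence
\begin{align}\label{eq:snr}
\gamma_D=\frac{|a+\vg^H\bW\vf|^2}{1+\|\vg^H\bW\|^2},\qquad \gamma_E=B-x,
\end{align}
and the power constraint reads $\|\bW\vf\|^2+\|\bW\|_F^2\le\Ptd_E$.

Write $\vf=\sqrt x\,\vu$ with $\|\vu\|=1$, where $\vu$ is arbitrary if $x=0$. The \emph{matched precoder with gain} $t\in\mathbb R$ is
\begin{align}\label{eq:matched}
\bW=t\,\vg\vu^H/\|\vg\|^2.
\end{align}
It satisfies $\mathbf H_{EE}\bW=\mathbf 0$ and uses the power $(1+x)t^2/\|\vg\|^2$. It is therefore admissible exactly when
\begin{align*}
|t|\le T(x)\triangleq\sqrt{G/(1+x)}.
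\end{align*}
By \eqref{eq:snr}, the SNR that it produces at {\bf D} is
\begin{align}\label{eq:phi}
\phi(x,t)\triangleq\frac{(a+t\sqrt x)^2}{1+t^2}=A+x-\frac{(\sqrt x-at)^2}{1+t^2}.
\end{align}
The last fraction is nonnegative, and it decreases to zero as $t$ goes from $0$ to $\sqrt x/a$. Thus $\phi(x,\cdot)$ is maximized over $[0,T(x)]$ at
\begin{align*}
t_+(x)\triangleq\min\{\sqrt x/a,\ T(x)\}.
\end{align*}
We need only the two continuous functions
\begin{align}\label{eq:UV}
U(x)\triangleq\phi\big(x,t_+(x)\big),\qquad V(x)\triangleq\phi\big(x,-T(x)\big).
\end{align}
They are the SNRs achieved by the best constructive gain and by the full-power destructive gain. Note that $U(0)=A$ and $V(0)=A/(1+G)$.

\subsection{Optimal Solution to (P1)}
The following lemma compares an arbitrary design with the matched ones.

\begin{lemma}\label{lem}
Every admissible design with load $x$ satisfies
\begin{itemize}
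\item[(a)] $\gamma_D\le U(y)$ for all $y\ge x$;
\item[(b)] $\gamma_D\ge V(z)$ for some $z\in[0,x]$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lem}.
\end{IEEEproof}

Part (b) is false in general if one insists on $z=x$, as an example in Section~\ref{sec:numerical} shows. Allowing $z<x$ costs nothing in (P1), because a smaller load increases $\gamma_E$. We can now state the main result of \cite[Section~III-C]{ZZ}, together with an explicit optimal precoder.

\begin{theorem}\label{thm:main}
Define $x^\star$ and $t^\star$ as follows.

\emph{Case 1:} $B>A$. The equation $U(x)=B-x$ has a unique solution $x^\star\in[0,B]$. Let $t^\star=t_+(x^\star)$.

\emph{Case 2:} $A/(1+G)\le B\le A$. Let $x^\star=0$ and $t^\star=\sqrt{A/B-1}$.

\emph{Case 3:} $B<A/(1+G)$. Here (P1) is feasible if and only if $V(x)=B-x$ has a solution in $[0,B]$. If so, let $x^\star$ be the smallest one and let $t^\star=-T(x^\star)$.

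Then any $\brho$ with load $x^\star$, together with the matched precoder with gain $t^\star$, is optimal for (P1). This design has $\gamma_D=\gamma_E=B-x^\star$.

Moreover, $x^\star/B$ is the unique solution $\rho\in[0,1]$ of $\gamma_D^{\max}(\rho\mathbf 1)=\gamma_E(\rho\mathbf 1)$ in Case~1. In Case~3 it is the smallest solution of $\gamma_D^{\min}(\rho\mathbf 1)=\gamma_E(\rho\mathbf 1)$, an equation that is solvable exactly when (P1) is feasible.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The maximum eavesdropping rate is thus $\log_2(1+B-x^\star)$. In Case~1 the gain is positive, which is constructive relaying. In Case~2 the relay receives no signal and jams with its own amplified noise, at the normalized power $(A/B-1)/\|\vg\|^2$. In Case~3 the gain is negative, so the forwarded signal opposes the direct one while the forwarded noise jams {\bf D}. A separate jamming component is never needed.

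\begin{corollary}\label{cor:root}
In Case~1, $x^\star=(B-A)/2$, and so the optimal SNR is $(A+B)/2$, if and only if
\begin{align}\label{eq:threshold}
4AG\ge(B-A)(B-A+2).
\end{align}
In the rest of Case~1, and in Case~3 when it is feasible, $x^\star=s^2/(G-s^2)$, where $s$ is the largest root in $(-\sqrt G,\sqrt G)$ of
\begin{align}\label{eq:quartic}
F(s)\triangleq\frac{(a+s)^2}{1+G-s^2}+\frac{s^2}{G-s^2}=B.
\end{align}
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:phi}, $U(x)=A+x$ if and only if $\sqrt x/a\le T(x)$, that is, $x(1+x)\le AG$. Taking $x=(B-A)/2$ gives the first claim. In the remaining situations $t^\star=\pm T(x^\star)$. The substitution $s=\pm\sqrt x\,T(x)$ gives $x=s^2/(G-s^2)$ and turns $\phi(x,\pm T(x))=B-x$ into \eqref{eq:quartic}. On $[0,\sqrt G)$, $F$ increases strictly from $A/(1+G)$. So in Case~1 the positive root is unique. In Case~3 all roots are negative, and the largest one gives the smallest $x$.
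\end{IEEEproof}

Clearing denominators in \eqref{eq:quartic} gives a quartic equation, which serves both relaying cases. Condition \eqref{eq:threshold} is weaker than the hypothesis $AG\ge B(1+B)$ of \cite[Lemma~1]{ZZ}.

\subsection{Implementation with Uniform Splitting or One Splitter}
Theorem~\ref{thm:main} prescribes only the load, so Theorems~4 and~5 of \cite{ZZ} follow at once.

\begin{corollary}\label{cor:split}
If (P1) is feasible, it has an optimal solution in which all $\rho_m$ are equal. It also has one in which $\rho_m\in\{0,1\}$ for all but at most one $m$.
\end{corollary}
\begin{IEEEproof}
For the first, take $\brho=(x^\star/B)\mathbf 1$. For the second, raise $\rho_1,\dots,\rho_M$ from $0$ to $1$ one after another. The load moves continuously from $0$ to $B$; stop when it equals $x^\star$.
\end{IEEEproof}

\subsection{Maximum and Minimum SNR at {\bf D} with Fixed $\brho$}
Although (P1) is now solved, we also derive Theorems~1--3 of \cite{ZZ}, so that every theorem of that paper is covered.

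\begin{theorem}\label{thm:range}
Fix $\brho$ with load $x$, and put $L=1+G$ and $R=\sqrt x\,T(x)$. Then $\gamma_D^{\max}(\brho)=U(x)$, attained by the matched precoder with gain $t_+(x)$. For $M\ge2$,
\begin{align}\label{eq:min}
\gamma_D^{\min}(\brho)=
\begin{cases}
0,& R\ge a,\\
A/L-1,& R>L/a,\\
V(x),&\text{otherwise}.
\end{cases}
\end{align}
The minimum is attained by
\begin{align}\label{eq:Wmin}
\bW=-\vg\,(p\vu+q\vu_\perp)^H/\|\vg\|^2,
\end{align}
where $\vu_\perp$ is any unit vector orthogonal to $\vu$. In the three branches, $p$ equals $a/\sqrt x$, $L/(a\sqrt x)$, and $T(x)$, respectively. In the second branch $q=\sqrt{G-(1+x)p^2}$, and otherwise $q=0$. For $M=1$, the same statement holds with the second branch deleted.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:range}.
\end{IEEEproof}

The first two conditions in \eqref{eq:min} exclude each other, since $R^2<L$. After squaring they become $x(G-A)\ge A$ and $x(AG-L^2)>L^2$, which are the conditions of \cite[Theorem~3]{ZZ}. In the notation of that paper, $\mu_1^\star=t_+(x)^2/\|\vg\|^2$ and $(z_1^\star,z_2^\star)=(p^2,q^2)/\|\vg\|^2$. The formula for $M=1$ is the one in \cite{ZZconf}.

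\section{Numerical Results}\label{sec:numerical}
The examples in this section are exact and serve only as illustrations. Table~\ref{tab} lists optimal designs for $A=9$ and $G=17$. The first and last rows correspond to the roots $s=4$ and $s=-1$ of \eqref{eq:quartic}. The latter is the largest root because $F'\ge 60/324-34/256>0$ on $[-1,0]$. The second row satisfies \eqref{eq:threshold}, whereas the sufficient condition of \cite{ZZ} would require $G\ge84$.

\begin{table}[t]
\centering
\caption{Optimal designs for $A=9$ and $G=17$}\label{tab}
\begin{tabular}{c|c|c|c|c}
\hline
$B$ & Case & $x^\star$ & $t^\star$ & Optimal SNR\\
\hline
$81/2$ & 1 & $16$ & $1$ & $49/2$\\
$27$ & 1 & $9$ & $1$ & $18$\\
$9/5$ & 2 & $0$ & $2$ & $9/5$\\
$81/272$ & 3 & $1/16$ & $-4$ & $4/17$\\
\hline
\end{tabular}
\end{table}

To see why Lemma~\ref{lem}(b) changes the load, take $A=36$, $G=5$, and $x=4$. Matched precoders at this load cannot bring $\gamma_D$ below $V(4)=8$. With $M\ge2$, the precoder \eqref{eq:Wmin} reaches $5$ by using its jamming component. A matched precoder also reaches $5$ at the smaller load $z=1/4$, where it leaves the decoder an SNR that is higher by $15/4$.

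\section{Conclusions}\label{sec:conclusion}
We have given a short proof of the optimal spoofing relay design of Zeng and Zhang. Comparing designs at different loads removes the need to minimize the destination SNR for a fixed power split. The optimum is always a matched rank-one precoder, and the three strategies differ only in the load and in one real gain.

\appendices

\section{Proof of Lemma~\ref{lem}}\label{app:lem}
Let $r=|\vg^H\bW\vf|$ and $v=\|\vg^H\bW\|^2$. These are the signal amplitude and the noise power that the relay delivers to {\bf D}. The Cauchy--Schwarz inequality gives $r^2\le v\|\vf\|^2$, $r^2\le\|\vg\|^2\|\bW\vf\|^2$, and, column by column, $v\le\|\vg\|^2\|\bW\|_F^2$. With the power constraint, we obtain
\begin{align}\label{eq:two}
r^2\le xv,\qquad r^2+v\le G.
\end{align}
By \eqref{eq:snr} and the triangle inequality,
\begin{align}\label{eq:sandwich}
\frac{(a-r)^2}{1+v}\le\gamma_D\le\frac{(a+r)^2}{1+v}.
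\end{align}

(a) Since $r^2\le yv$, we can write $r=t\sqrt y$ with $0\le t\le\sqrt v$. Then $(1+y)t^2\le v+r^2\le G$, so $t\in[0,T(y)]$. Hence
\begin{align*}
\gamma_D\le\frac{(a+r)^2}{1+t^2}=\phi(y,t)\le U(y).
\end{align*}

(b) By \eqref{eq:two}, $r^2\le x(G-r^2)$. Thus $r^2<G$, and $z\triangleq r^2/(G-r^2)$ lies in $[0,x]$. For this load, $T(z)^2=G-r^2\ge v$ and $\sqrt z\,T(z)=r$. Hence
\begin{align}\label{eq:lower}
\gamma_D\ge\frac{(a-r)^2}{1+G-r^2}=V(z),
\end{align}
as claimed.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Whenever $x^\star$ exists, the definitions give $|t^\star|\le T(x^\star)$ and $\phi(x^\star,t^\star)=B-x^\star$. So the stated design is feasible, with $\gamma_D=\gamma_E=B-x^\star$. It remains to settle the existence of $x^\star$, to show that $\gamma_D\le B-x^\star$ for every feasible design, and to check the last paragraph of the theorem.

\emph{Case 1.} The value $U(x)$ is attained at load $x$. Hence Lemma~\ref{lem}(a) shows that $\gamma_D^{\max}(\brho)=U(x)$ and that $U$ is nondecreasing on $[0,B]$. The continuous function $U(x)+x$ therefore increases strictly from $A<B$ to $U(B)+B\ge B$, and it equals $B$ at exactly one point $x^\star$. A feasible design with load $x\le x^\star$ has $\gamma_D\le U(x^\star)=B-x^\star$ by Lemma~\ref{lem}(a). One with load $x>x^\star$ has $\gamma_D\le B-x<B-x^\star$.

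\emph{Case 2.} Every feasible design has $\gamma_D\le B-x\le B$.

\emph{Case 3.} Consider a feasible design with load $x$, and take $z\in[0,x]$ from Lemma~\ref{lem}(b). Then
\begin{align}\label{eq:chain}
V(z)+z\le\gamma_D+x\le B<V(0).
\end{align}
By the intermediate value theorem, $V(y)+y=B$ for some $y\in[0,z]$. By continuity there is a smallest solution $x^\star$, and $x^\star\le z\le x$. Thus feasibility implies that $x^\star$ exists and that $\gamma_D\le B-x\le B-x^\star$.

Finally, any solution of $\gamma_D^{\min}=\gamma_E$ yields a feasible design, so its load is at least $x^\star$. If a feasible design has load exactly $x^\star$, then $z=x^\star$, and \eqref{eq:chain} forces $\gamma_D=\gamma_E$. Hence $\gamma_D^{\min}=\gamma_E$ at load $x^\star$, which finishes the proof.

\section{Proof of Theorem~\ref{thm:range}}\label{app:range}
The statement on the maximum is Lemma~\ref{lem}(a) with $y=x$, together with \eqref{eq:UV}.

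For the minimum, the precoder \eqref{eq:Wmin} uses the power $((1+x)p^2+q^2)/\|\vg\|^2$ and gives
\begin{align*}
\gamma_D=\frac{(a-p\sqrt x)^2}{1+p^2+q^2}.
\end{align*}
In each branch $p\le T(x)$, so the stated choice is admissible. Substituting it gives the value in \eqref{eq:min}.

No smaller value is possible if $R\ge a$, so let $R<a$. By \eqref{eq:two} and \eqref{eq:lower}, every admissible precoder has $0\le r\le R$ and $\gamma_D\ge\psi(r)\triangleq(a-r)^2/(L-r^2)$. Since
\begin{align*}
\psi'(r)=\frac{2(a-r)(ar-L)}{(L-r^2)^2},
\end{align*}
the minimum of $\psi$ on $[0,R]$ is at $\min\{L/a,R\}$. It equals $\psi(L/a)=A/L-1$ if $R>L/a$, and $\psi(R)=V(x)$ otherwise. This proves \eqref{eq:min}.

Only the second branch uses $\vu_\perp$. If $M=1$ and $L/a<R<a$, then $x>0$ and $r^2=xv$, so $v\le R^2/x=T(x)^2$. Now \eqref{eq:sandwich} gives $\gamma_D\ge(a-R)^2/(1+T(x)^2)=V(x)$, which is attained with $(p,q)=(T(x),0)$.

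\end{document}
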